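\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\def\IC{{\mathbb C}}
\def\IZ{{\mathbb Z}}
\def\cX{{\mathcal X}}
\def\cE{{\mathcal E}}
\def\cT{{\mathcal T}}
\def\ba{{\mathbf a}}
\def\bb{{\mathbf b}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\adj}{adj}

\begin{document}

\title[Spectrum preservers of tensor products]
{Linear preservers of the spectrum of\\ tensor products of complex matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study real or complex linear maps $\phi$ on $mn\times mn$ complex matrices that preserve the spectrum, or the spectral radius, of every tensor product $A\otimes B$. Fo\v sner, Huang, Li and Sze determined such maps on Hermitian matrices and proposed the complex case as a problem. We show that the expected answer, a similarity composed with partial transposes, is incomplete: there is a family of singular preservers when $m=2$ and $n$ is even. We prove that there are no others, up to a unimodular scalar and complex conjugation, in each of the following cases: $\phi(I)$ is diagonalizable; one factor has size two; $m$ and $n$ have different sets of prime divisors. In particular, the unital preservers are determined in all dimensions.
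\end{abstract}
\maketitle

\noindent{\em 2020 Math. Subj. Class.}: 15A86, 15A69, 15A18, 14M12.

\section{Introduction}

A linear preserver problem asks for all linear maps on a matrix space that leave a given function or property unchanged. Let $M_n$ denote the $n\times n$ complex matrices. A classical example is the theorem of Marcus and Moyls \cite{MM} that a linear map on $M_n$ preserving eigenvalues has the form
$$A\mapsto SAS^{-1}\qquad\hbox{or}\qquad A\mapsto SA^tS^{-1}.$$
See \cite{LP} for a survey. Quantum information science suggests a variant in which the map acts on $M_{mn}=M_m\otimes M_n$, while the hypothesis concerns only the matrices $A\otimes B$.

This paper treats that variant for the spectrum $\sigma$ and the spectral radius $r$. In Section 2 we review earlier work and introduce a new family of preservers. In Section 3 we prove the classification for complex linear maps (Theorem \ref{main}) and real linear maps (Theorem \ref{real}), and state what remains open.

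\section{Tensor products and preservers}

Throughout, $m,n\ge2$ and $N=mn$. Write $H_n$ for the Hermitian matrices in $M_n$. States of a quantum system are density matrices, that is, positive semidefinite matrices of trace one. Two independent systems in the states $A$ and $B$ have the joint state $A\otimes B$.

The closest earlier work is that of Fo\v sner, Huang, Li and Sze \cite[Theorems 3.2 and 3.3]{FHLS}. Call a linear map on $M_N$ \emph{standard} if it has the form
\begin{equation}\label{std}
A\otimes B\mapsto S(\varphi_1(A)\otimes\varphi_2(B))S^{-1},
\end{equation}
where $S$ is invertible and each $\varphi_j$ is the identity or the transposition. They proved that a linear map $H_N\to H_N$ preserving the spectrum of all Hermitian tensor products is standard with $S$ unitary. For the spectral radius they obtained the same maps up to sign. Their paper ends with the problem of describing the real or complex linear maps on $M_N$ with either property.

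Later papers determined the preservers of other functions of tensor products. These include the numerical radius \cite{FHLSw}, Ky Fan, Schatten and $(p,k)$-norms \cite{FHLSk,HSZ}, and rank \cite{ZXF,HSS}. Determinant preservers were studied for rank nonincreasing maps \cite{DC} and on Hermitian matrices \cite{DFXZ}. We know of no earlier solution of the spectral problem for complex matrices, even for unital maps or for $m=n=2$.

The proof in \cite{FHLS} rests on the fact that a Hermitian matrix with spectrum $\{0,1\}$ is a projection. For complex matrices the spectrum controls neither the rank nor the Jordan structure, and new preservers appear.

Recall that a Jordan homomorphism is a linear map $\rho$ with $\rho(A^2)=\rho(A)^2$. By Jacobson and Rickart \cite{JR}, a unital Jordan homomorphism between full matrix algebras over a field of characteristic zero is similar to
\begin{equation}\label{jordan}
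A\mapsto A\oplus\cdots\oplus A\oplus A^t\oplus\cdots\oplus A^t ,
\end{equation}
where either kind of summand may be absent. Let $m=2$, let $n$ be even, and let $\rho:M_2\to M_n$ be a unital Jordan homomorphism. The adjugate $\adj A=(\tr A)I-A$ is linear on $M_2$, so
\begin{equation}\label{comp}
A\otimes B\mapsto S\begin{pmatrix}(\tr A)\,\varphi(B)&-\varphi(B)\,\rho(\adj A)\\ \rho(A)\,\varphi(B)&0\end{pmatrix}S^{-1}
\end{equation}
defines a linear map on $M_{2n}$. Here $S$ is invertible and $\varphi$ is the identity or the transposition. We call (\ref{comp}) a \emph{companion map}. When $n=2$ and $m$ is even, we use the same name for the maps with the two factors interchanged.

Since $\rho(\adj A)\rho(A)=(\det A)I$, a Schur complement shows that the matrix in (\ref{comp}) has characteristic polynomial
$$\det\big(t^2I-t(\tr A)B+(\det A)B^2\big)=\det(tI-A\otimes B).$$
A companion map is not surjective, because of its zero block. It sends $I$ to a matrix similar to $\left(\begin{smallmatrix}2&-1\\1&0\end{smallmatrix}\right)\otimes I_n$, which is not diagonalizable. In particular, it is not standard.

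Our classification holds for maps $\phi$ on $M_N$ that satisfy at least one of the following conditions.

\medskip
(H1) $\phi(I)$ is diagonalizable.

(H2) $\min\{m,n\}=2$.

(H3) Some prime divides exactly one of $m$ and $n$.
\medskip

The proof draws on several known techniques. Attaching a line bundle to a matrix of linear forms is classical; see \cite{Bea}. Showing that spectral idempotents are constant by excluding their poles follows Kato's treatment of the Motzkin--Taussky theorem \cite[Chapter II]{Kato}. Lemma \ref{arith} uses initial modules and $K$-polynomials \cite[Chapter 8]{MS}, and an elementary form of the localization principle of equivariant $K$-theory \cite{Seg}.

\section{Preservers on complex matrices}

Write $\chi_A(t)=\det(tI-A)$. From now on, a \emph{preserver} is a complex linear map $\phi$ on $M_N$ such that
\begin{equation}\label{char}
\chi_{\phi(A\otimes B)}=\chi_{A\otimes B}\qquad\hbox{for all }A\in M_m,\ B\in M_n .
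\end{equation}
In Subsection 3.1 we reduce the problem to preservers and attach two integers to each of them. In Subsection 3.2 these integers are used to control the poles of the spectral idempotents. The theorems follow in Subsection 3.3. Every statement has a counterpart with the two factors interchanged, which we use freely.

\subsection{The index of a preserver}

Let $Y_m$ be the variety of ordered systems $(p_1,\dots,p_m)$ of rank one idempotents in $M_m$ with $p_ip_k=0$ for $i\ne k$. Write $(q_1,\dots,q_n)$ for the points of $Y_n$. Put $Y=Y_m\times Y_n$ and $\cX=Y\times\IC^m\times\IC^n$. On $\cX$, with coordinates $\ba=(a_i)$ and $\bb=(b_j)$, we set
$$A=\sum a_ip_i,\qquad B=\sum b_jq_j .$$
The group $S_m\times S_n$ acts on $\cX$ by permuting indices and fixes $A$ and $B$. We write $\bar\phi$ for the map $X\mapsto\overline{\phi(X)}$.

\begin{lemma}\label{radius}
{\rm (a)} If $\phi$ is complex linear and $r(\phi(A\otimes B))=r(A\otimes B)$ for all density matrices $A,B$, then a unimodular multiple of $\phi$ is a preserver.

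{\rm (b)} If $\phi$ is real linear and $r(\phi(A\otimes B))=r(A\otimes B)$ for all complex $A,B$, then a unimodular multiple of $\phi$ or of $\bar\phi$ satisfies {\rm(\ref{char})}.
\end{lemma}

\begin{proof}
Fix a point of $Y$. In (a), take the idempotents Hermitian and $a_i,b_j$ positive. The entries of $\phi(A\otimes B)$ lie in the polynomial ring $\mathcal P=\IC[\ba,\bb]$ in (a), and in $\mathcal P=\IC[\ba,\bar\ba,\bb,\bar\bb]$ in (b). Its characteristic polynomial $F$ is bihomogeneous if $t$ has bidegree $(1,1)$. So are the irreducible factors of $F$.

Fix $(i,j)$. Choose an open ball on which $r(A\otimes B)=|a_ib_j|$ and the roots of $F$ are real analytic. One root $\mu$ satisfies $\mu\bar\mu=|a_ib_j|^2$ throughout the ball. Both $\mu$ and $\bar\mu$ are integral over $\mathcal P$. Taking field norms, we see that the constant term of the minimal polynomial of $\mu$ divides a power of $|a_ib_j|^2$. This term is therefore a monomial in $a_i,\bar a_i,b_j,\bar b_j$ of some bidegree $(s,s)$ with $s\ge1$, and so it determines $(i,j)$.

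Hence $F$ has $N$ distinct irreducible factors, all linear in $t$. Its roots $\mu_{ij}$ are monomials of the above kind with $|\mu_{ij}|=|a_ib_j|$. Setting the other variables to zero gives
$$\mu_{ij}=\tr\phi(a_ib_j\,p_i\otimes q_j).$$

In (a), it follows that $|\tr\phi(p\otimes q)|=1$ for all rank one orthogonal projections $p,q$. For fixed $q$, the values of $\tr\phi(p\otimes q)$ form the numerical range of a matrix. This set is convex by the Toeplitz--Hausdorff theorem, so it is a point. The same holds for fixed $p$. Thus $\mu_{ij}=\omega a_ib_j$ for a constant $\omega$. Positive definite matrices are Zariski dense, so $\phi/\omega$ satisfies (\ref{char}).

In (b), write $\tr\phi=f_1+\bar f_2$ with $f_1,f_2$ complex linear. Since $\mu_{ij}$ is a monomial, $f_1(p\otimes q)f_2(p\otimes q)=0$ for all rank one idempotents $p,q$. These pairs form a connected complex manifold, so one factor vanishes identically. The other is holomorphic of modulus one, hence constant. The assertion follows because diagonalizable matrices are dense.
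\end{proof}

We use the following standard facts.

\medskip
(F1) On a smooth variety, a reflexive sheaf of rank one is a line bundle. This applies to the kernel of a map of vector bundles when that kernel has generic rank one. Local generators of such a kernel have no zeros in codimension one. On a normal variety, reflexive sheaves are determined by their restriction to the complement of a closed set of codimension at least two \cite[Section 1]{Har}.

(F2) $Y_m$ is homotopy equivalent to the flag manifold. Let $x_i,y_j$ be the first Chern classes of the ranges of $p_i,q_j$. Then $H^*(Y;\mathbb R)$ is $\mathbb R[x,y]$ modulo the ideal generated by the symmetric forms of positive degree in $x$ and those in $y$ \cite{Bor}.

(F3) The map $A\mapsto\chi_A$ is flat, and its fibres are reduced, irreducible and normal \cite{Kos}.
\medskip

Let $Z_m=\{(A,a):\chi_A(a)=0\}$. It is isomorphic to the product of the determinant hypersurface and a line, so it is irreducible and normal. Its coordinate ring $R_A=\IC[A][a]/(\chi_A(a))$ is graded with $\deg a=1$, and has the basis $1,a,\dots,a^{m-1}$ over $\IC[A]$. Define $Z_n$ and $R_B$ likewise, with eigenvalue $b$.

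Let $\widehat Z_m$ be the variety of pairs consisting of a matrix $A$ and an $A$-invariant line. It is a vector bundle over $\mathbb P^{m-1}$, so its line bundles are the powers of the tautological bundle $\cT_m$. The map $\widehat Z_m\to Z_m$ is proper and birational. Hence the ring of regular functions on $\widehat Z_m$ is $R_A$.

Let $\phi$ be a preserver and put $\Phi=\phi(A\otimes B)$. By (F1), the kernel of $\Phi-ab$ on $\widehat Z_m\times\widehat Z_n$ is isomorphic to $\cT_m^{e_1}\boxtimes\cT_n^{e_2}$ for unique integers $e_1,e_2$. We call $(e_1,e_2)$ the \emph{index} of $\phi$.

On $\cX$, let $L_{ij}$ be the kernel of $\Phi-a_ib_j$. Restricting to a slice $Y\times\{(\ba,\bb)\}$ on which the products $a_ib_j$ are distinct, we find
\begin{equation}\label{chern}
c_1(L_{ij})=e_1x_i+e_2y_j\quad\hbox{in }H^2(\cX;\mathbb R)=H^2(Y;\mathbb R).
\end{equation}
So the index is constant along continuous paths of preservers. Left and right eigenlines are dual on such a slice, and therefore $X\mapsto\phi(X)^t$ has index $(-e_1,-e_2)$.

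We need one more polynomial. Put $R=\IC[A,B]$ and $\tilde R=R_A\otimes_{\IC}R_B$. For $\lambda=ab$ or $\lambda=a+b$, let $\Delta\in R$ be the determinant of $1,\lambda,\dots,\lambda^{N-1}$ with respect to the basis $a^ib^j$ of $\tilde R$ over $R$. Write $\lambda_{ij}$ for $a_ib_j$ or $a_i+b_j$ accordingly, and put $\Delta_0=\prod_{i<k,\,j\ne l}(\lambda_{ij}-\lambda_{kl})$. The Vandermonde formula gives
\begin{equation}\label{Delta}
\Delta=\begin{cases}\pm(\det A)^{\binom n2}(\det B)^{\binom m2}\Delta_0&\hbox{if }\lambda=ab,\\ \pm\Delta_0&\hbox{if }\lambda=a+b.\end{cases}
\end{equation}

\begin{lemma}\label{arith}
Let $\phi$ be a preserver and let $\ell$ be a prime dividing $m$. If $\ell\nmid n$ or $\phi(I)=I$, then $e_1\ne0$.
\end{lemma}

\begin{proof}
We treat two cases together.

In Case 1, $\ell\nmid n$. Put $M=\phi(A\otimes B)$ and $\lambda=ab$. All modules are bigraded, and ``degree'' means degree in $(A,a)$.

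In Case 2, $\ell\mid n$ and $\phi(I)=I$. Put $M=\phi(A\otimes I+I\otimes B)$ and $\lambda=a+b$, and use the total degree. Here
$$M=\lim_{\varepsilon\to0}\varepsilon^{-1}\big(\phi((I+\varepsilon A)\otimes(I+\varepsilon B))-I\big).$$
So $M$ has eigenvalues $a_i+b_j$, and by continuity its eigenline bundles have the Chern classes (\ref{chern}).

In both cases the kernel of $M-\lambda$ is $\cT_m^{e_1}\boxtimes\cT_n^{e_2}$. Its module of sections is
$$L=\{u\in\tilde R^N:Mu=\lambda u\}.$$
For a finitely generated graded $R$-module $C$, let $K_C(\xi)$ be the alternating sum of $\xi^{\deg g}$ over the generators $g$ in a finite graded free resolution. It is additive and depends only on the Hilbert function of $C$. Let $\zeta$ be a primitive $\ell$th root of unity.

Suppose $e_1=0$. Then $L\cong R_A\otimes_{\IC}L'$, where $L'$ is the module of sections of $\cT_n^{e_2}$. The isomorphism is unique up to a constant, so it respects the grading up to a shift. Thus $1+\xi+\cdots+\xi^{m-1}$ divides $K_L$, and $K_L(\zeta)=0$.

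Let $\theta:\tilde R\to R$ extract the coefficient of $a^{m-1}b^{n-1}$, and apply it to vectors entrywise. The pairing $(s,s')\mapsto\theta(ss')$ is perfect. Hence the formula $f(s)=\theta(su)$ identifies $L$ with the module of $R$-linear maps $f:\tilde R\to R^N$ satisfying $f(\lambda s)=Mf(s)$. After $\Delta$ is inverted, $\tilde R$ is generated by $\lambda$ with the single relation $\chi_M(\lambda)=0$. By the Cayley--Hamilton theorem, $f(1)=\theta(u)$ can then be prescribed freely and determines $f$.

Since $L$ is torsion free, $\theta:L\to R^N$ is injective. Its cokernel $C$ is killed by a power of $\Delta$, and
\begin{equation}\label{KC}
K_C(\zeta)=N .
\end{equation}
We show that no graded quotient of $R^N$ has both properties.

Conjugation of $A$ and $B$ by invertible diagonal matrices $z$ and $w$ gives $R^N$ a grading by weights in $\IZ^{m+n}$, with the basis vectors in weight zero. Order the weights lexicographically. Replace $\theta(L)$ by the span of the highest weight components of its homogeneous elements. This span is a submodule with the same Hilbert function. It still contains $\Delta^kR^N$ for some $k$, because $\Delta$ has weight zero.

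So we may assume that $C$ has a finite free resolution that is equivariant for the torus action
$$(A,B)\mapsto\begin{cases}(\xi zAz^{-1},\ wBw^{-1})&\hbox{in Case 1},\\ (\xi zAz^{-1},\ \xi wBw^{-1})&\hbox{in Case 2}.\end{cases}$$
The alternating sum of the characters of its generators is an integer Laurent polynomial $K(\xi,z,w)$ with $K(\xi,I,I)=K_C(\xi)$. Suppose $(\xi,z,w)$ fixes a point at which $\Delta\ne0$. The fibre of the resolution at that point is an exact sequence on which $(\xi,z,w)$ acts. Taking traces gives $K(\xi,z,w)=0$.

Every $(1,z,w)$ fixes a general pair of diagonal matrices. Hence $K=(1-\xi)K'$, where $K'$ has integer coefficients. Let $G(z,w)$ be $K'(\zeta,z,w)$, multiplied by a monomial so as to be a polynomial.

Let $\sigma_k$ denote the elementary symmetric functions, and suppose that $\sigma_k(z)=0$ for all $k$ prime to $\ell$. Then multiplication by $\zeta$ permutes the diagonal entries of $z$ in cycles of length $\ell$. A corresponding direct sum $A$ of cyclic matrices with general weights satisfies $\zeta zAz^{-1}=A$ and has distinct nonzero eigenvalues. Take $B$ general diagonal in Case 1 and $B=0$ in Case 2. By (\ref{Delta}), $\Delta(A,B)\ne0$, and so $G(z,w)=0$. In Case 2 the same argument applies to $w$.

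The ring $\IZ[\zeta][z,w]$ is free over $\IZ[\zeta][\sigma_k(z),\sigma_l(w)]$, with a basis of $m!\,n!$ monomials. These monomials are linearly independent as functions on each free $S_m\times S_n$-orbit. Therefore every coefficient of $G$ in this basis vanishes on the coordinate subspace $\{\sigma_k(z)=0:\ell\nmid k\}$. So each term of each coefficient contains some $\sigma_k(z)$ with $\ell\nmid k$. In Case 2 it also contains some $\sigma_l(w)$ with $\ell\nmid l$.

For $\ell\nmid k$, the number $\sigma_k(I_m)=\frac mk\binom{m-1}{k-1}$ is divisible by the largest power of $\ell$ dividing $m$, and similarly for $n$. Let $N_\ell$ be the largest power of $\ell$ dividing $N$. We conclude that $K_C(\zeta)\in(1-\zeta)N_\ell\,\IZ[\zeta]$. By (\ref{KC}), $N/N_\ell$ lies in $(1-\zeta)\IZ[\zeta]\cap\IZ=\ell\IZ$, a contradiction.
\end{proof}

\subsection{Poles of the spectral idempotents}

Let $\phi$ be a preserver. The spectral idempotents of $\Phi$ are the rational functions
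\begin{equation}\label{P}
P_{ij}=\frac{\adj(a_ib_j-\Phi)}{\prod_{(k,l)\ne(i,j)}(a_ib_j-a_kb_l)}
\end{equation}
on $\cX$. They are homogeneous of degree zero in $\ba$ and in $\bb$. The poles of $P_{ij}$ can lie only on the hypersurfaces
$$a_i=0,\quad b_j=0,\quad a_i=a_k,\quad b_j=b_l,\quad a_ib_j=a_kb_l\qquad(k\ne i,\ l\ne j).$$
Call $\phi$ \emph{split} if there are no poles of the last kind. By the Riesz integral, a sum of the $P_{ij}$ is regular wherever its eigenvalues are separated from the remaining ones.

Call a matrix \emph{good} if its eigenvalues are distinct and nonzero. Suppose $e_1=0$, and fix a good $B$ with an eigenvalue $b$. By (\ref{chern}), the right and left kernels of $\Phi-ab$ on $\widehat Z_m$ are trivial line bundles. They have homogeneous generators $u,v\in R_A^N$, and
\begin{equation}\label{deg}
\deg u\ge m-1,\qquad \deg v\ge m-1 .
\end{equation}
Indeed, if $\deg u<m-1$, then $(\Phi-ab)u$ has degree less than $m$ in $a$. It therefore vanishes with $a$ an indeterminate, which forces $u=0$. The same applies to $v$.

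\begin{lemma}\label{poles}
{\rm (a)} If $e_1\ne0$, then $P_{ij}$ has no pole on $a_i=a_k$.

{\rm (b)} If $\phi$ is not split, then $e_1e_2=0$. Moreover, $e_1=0$ if $m\ge3$, and $e_2=0$ if $n\ge3$.

{\rm (c)} If $n=2$ and $e_1=0$, then $\phi$ is split.
\end{lemma}

\begin{proof}
(a) Near a general point of $a_1=a_2$, the idempotent $P_{11}+P_{21}$ is regular, and
$$(\Phi-a_2b_1)(P_{11}+P_{21})=(a_1-a_2)b_1P_{11}.$$
If $P_{11}$ has a pole there, then at such a point the eigenspace of $\Phi$ for $a_1b_1$ has dimension one. The kernel bundle on $\widehat Z_m\times\widehat Z_n$ is then constant along the projective line of eigenlines of $A$ for $a_1$. Its degree on this line is $-e_1$, so $e_1=0$.

(b) Let $D\subset\cX$ be the set on which $a_1b_1=a_2b_2$ and this number differs from all other products $a_ib_j$. Then $D=Y\times D'$ with $D'$ smooth and connected, and $s=a_1b_1-a_2b_2$ is a local equation for $D$. Near $D$, let $\cE$ be the range of $P_{11}+P_{22}$. Consider the natural map $J:L_{11}\oplus L_{22}\to\cE$ and the map
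$$J'=(\Phi-a_2b_2,\ a_1b_1-\Phi):\cE\to L_{11}\oplus L_{22}.$$
Since $JJ'=sI$, the determinant of $J$ is a unit times $s^\nu$ with $0\le\nu\le2$. If $\nu=0$, then $P_{11}$ is regular along $D$, and $\phi$ is split by symmetry. If $\nu=2$, then $J'$ is invertible and $J$ vanishes on $D$, contrary to (F1). So $\nu=1$, and $J$ has rank one at every point of $D$.

Thus the kernel of $J|_D$ is a line subbundle of $(L_{11}\oplus L_{22})|_D$. Let $\kappa\in H^2(Y;\mathbb R)$ be its first Chern class on a slice. As $D'$ is connected, $\kappa$ does not depend on the slice. It is therefore invariant under the simultaneous interchange of $x_1,x_2$ and of $y_1,y_2$.

The Whitney formula gives $(c_1(L_{11})-\kappa)(c_1(L_{22})-\kappa)=0$. By (F2), there are constants $c,c'$ such that
\begin{equation}\label{quad}
(e_1x_1+e_2y_1-\kappa)(e_1x_2+e_2y_2-\kappa)=c\sum x_i^2+c'\sum y_j^2
\end{equation}
as real quadratic forms on the space $\sum x_i=\sum y_j=0$. At $x=(\xi,-\xi,0,\dots,0)$ and $y=(\eta,-\eta,0,\dots,0)$ the invariant form $\kappa$ vanishes, and so
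$$-(e_1\xi+e_2\eta)^2=2c\xi^2+2c'\eta^2 .$$
Hence $e_1e_2=0$ and $c=-e_1^2/2$. If $e_1\ne0$, put $y=0$ in (\ref{quad}). A product of two real linear forms is then definite on a space of dimension $m-1$, so $m=2$. The assertion on $e_2$ is symmetric.

(c) Suppose $\phi$ is not split. For good $B$, the nonzero matrix $\adj(\Phi-ab)$ is an $R_A$-multiple of $uv^t$. So $\deg u+\deg v\le2m-1$, and by (\ref{deg}) one of the two degrees is $m-1$. The existence of a nonzero right, or left, kernel vector of degree $m-1$ is a closed condition on $(B,b)\in Z_2$. Since $Z_2$ is irreducible, one of these conditions holds everywhere. Replacing $\phi$ by its transpose if necessary, we may assume that $\deg u=m-1$ for every good $B$ and both of its eigenvalues.

Define $J$ and $\kappa$ as in (b). Now $c=0$, so (\ref{quad}) with $y=0$ shows that $\kappa$ restricts to zero on $Y_m$.

Fix a general $B$. Let $u_1,u_2$ be the generators belonging to its eigenvalues $b_1,b_2$. Regard them as polynomials in $a$ of degree $m-1$, with constant leading coefficients $w_1,w_2$. With $a$ an indeterminate,
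$$(\Phi-ab_j)u_j=-b_j\chi_A(a)w_j .$$
Let $G$ be the $2m\times2m$ matrix over $\IC[A]$ whose columns are the coefficients of $u_1$ and $u_2$. The last identity shows that $\Phi$ acts on the cokernel $C$ of $G$.

Where $A$ has distinct eigenvalues, the columns of $G$ have the same span as the vectors $u_j(a_i)$. These vectors generate the restrictions of the $L_{ij}$, because $B$ is general. So $\det G$ is nonzero and vanishes on the reduced hypersurface $\Delta_0(\,\cdot\,,B)=0$. Both polynomials have degree $m(m-1)$, so they are proportional. Thus $C$ is a maximal Cohen--Macaulay module of rank one on this hypersurface. At a general point, $\Phi$ acts on $C$ as its double eigenvalue.

Consider
$$W=\{(A,s):(t-sb_1)(t-sb_2)\hbox{ divides }\chi_A(t)\}.$$
It is the base change of $A\mapsto\chi_A$ to the affine space of pairs $(s,h)$, where $h$ is the monic cofactor of degree $m-2$. By (F3), $W$ is irreducible and normal. It maps finitely and birationally onto our hypersurface. Letting $s$ act as $\Phi/(b_1b_2)$ makes $C$ a graded maximal Cohen--Macaulay module on $W$. In particular, $C$ is reflexive of rank one.

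Let $\widehat W$ consist of the points $(A,s)$ together with an $A$-invariant flag $V_1\subset V_2$, $\dim V_k=k$, such that $A$ acts as $sb_2$ on $V_1$ and as $sb_1$ on $V_2/V_1$. This is a vector bundle over the variety of such flags. The map $\widehat W\to W$ is proper and birational. So it is an isomorphism over an open set $W^\circ$ whose complement has codimension at least two and which contains all points with $A$ good.

The line bundle $C|_{W^\circ}$ extends to the smooth variety $\widehat W$, so it is pulled back from the flag variety. It is therefore determined by its first Chern class on the similarity class of a general point of $W$. This class is a copy of $Y_m$, on which we have the exact sequence
$$0\to\ker J\to\bigoplus L_{ij}\to\IC^N\to C\to0 .$$
Both $\kappa$ and the $c_1(L_{ij})$ vanish on $Y_m$, so $c_1(C)=0$ there. Hence $C$ is trivial on $W^\circ$, and by (F1) it is free of rank one on $W$. Its homogeneous component of lowest degree must then have dimension one. But this component is $\IC^{2m}/\langle w_1,w_2\rangle$, of dimension $2m-2\ge2$.
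\end{proof}

\begin{lemma}\label{const}
Suppose $\phi$ is split, and $n=2$ or $e_2\ne0$.

{\rm (a)} If $e_1\ne0$, then the $P_{ij}$ do not depend on $\ba$.

{\rm (b)} If $e_1=0$, then $m=2$. For each good $B$ with eigenvalue $b$, the generators $u,v$ have degree one. They can be scaled so that $a\chi_A'(a)P=uv^t$, where $P$ is the spectral idempotent of $\Phi$ for $ab$.
\end{lemma}

\begin{proof}
We first show that $P_{ij}$ has at most a simple pole on $a_i=0$. For $n=2$ this is clear from (\ref{P}). Let $e_2\ne0$, and put
$$P_{i\bullet}=\sum_jP_{ij},\quad P_{\bullet j}=\sum_iP_{ij},\quad \alpha=\sum_ia_iP_{i\bullet},\quad\beta=\sum_jb_jP_{\bullet j}.$$
In $\tilde R[1/\Delta]$, both $a$ and $b$ are polynomials in $ab$ over $R[1/\Delta]$. So $\alpha$ and $\beta$ are rational functions of $(A,B)$ with poles only on $\Delta=0$. At a general point of each component of this hypersurface, $A$ and $B$ have distinct eigenvalues, so the poles may be examined on $\cX$.

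There are no poles on $\Delta_0=0$, because $\phi$ is split. By the Riesz integral, $P_{i\bullet}$ has no pole on $\det A=0$ and $P_{\bullet j}$ has none on $\det B=0$. Thus $\alpha$ has poles only on $\det B=0$, and $\beta$ only on $\det A=0$. By homogeneity, $\beta=\beta_A(B)$ is linear in $B$. Since $\alpha\beta=\Phi$ and $\chi_A(\alpha)=0$, the matrix $(\det A)\beta$ is a polynomial in $\alpha$ and $\Phi$ over $\IC[A]$. So $\beta_A$ has at most a simple pole on $\det A=0$.

By Lemma \ref{poles}(a), $P_{\bullet j}$ has no pole on $b_j=b_l$ either. It is therefore a polynomial of degree zero in $\bb$, which gives $P_{\bullet j}=\beta_A(q_j)$. Hence $P_{ij}=P_{i\bullet}\beta_A(q_j)$ has at most a simple pole on $a_i=0$.

(a) By Lemma \ref{poles}(a), the entries of $a_iP_{ij}$ are polynomials in $\ba$, and hence linear forms in $\ba$. A rank one matrix of linear forms is the product of a column and a row, one of which has degree zero. So the range or the kernel of $P_{ij}$ is independent of $\ba$. By symmetry, the same alternative holds for all $(i,j)$. A complete system of orthogonal idempotents is determined by its ranges, and also by its kernels. This proves (a).

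(b) View $a\chi_A'(a)P$ as a rational function on $Z_m$. We have shown that it is regular where $A$ has distinct eigenvalues. By (\ref{P}), it is also regular at the general points of the remaining locus. So its entries lie in $R_A$ and have degree $m$. It equals $fuv^t$ for a rational function $f$, and $f\in R_A$ by (F1). Now (\ref{deg}) gives $2(m-1)\le m$. Thus $m=2$, $\deg u=\deg v=1$, and $f$ is constant.
\end{proof}

\subsection{Bipartite systems}

\begin{proposition}\label{class}
Let $\phi$ be a preserver. If $\min\{m,n\}=2$ or $(e_1,e_2)\ne(0,0)$, then $\phi$ is a standard map or a companion map.
\end{proposition}

\begin{proof}
\emph{Step 1: $\phi$ is split.} For $m,n\ge3$ this follows from Lemma \ref{poles}(b). Otherwise, say $n=2$, and suppose $\phi$ is not split. Part (c) of that lemma gives $e_1\ne0$. Part (b) then gives $m=2$ and $e_2=0$. This contradicts part (c) with the factors interchanged.

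\emph{Step 2: the index is not $(0,0)$.} Suppose it is. By hypothesis one factor has size two, so Lemma \ref{const}(b) gives $m=n=2$. The kernel bundle on $\widehat Z_2\times\widehat Z_2$ is trivial and has a bihomogeneous generator $u$. Fixing a general $B$, and then a general $A$, we see from Lemma \ref{const}(b) that $u$ has bidegree $(1,1)$. So
$$u=ab\,w+b\,f(A)+a\,g(B)+h(A,B),$$
with $w\in\IC^4$, $f$ and $g$ linear, and $h$ bilinear.

For good $A$ and $B$, the $P_{ij}$ are regular and the vectors $u(a_i,b_j)$ span their ranges. Hence $w,f(A),g(B),h(A,B)$ are linearly independent. Let $\tilde f,\tilde g$ be the induced maps into the three-dimensional space $\IC^4/\IC w$. Every hyperplane of $M_2$ contains a good matrix, so $\tilde f$ and $\tilde g$ have rank at least two. Both projections of the linear space
$$\{(A,B):\tilde f(A)=\tilde g(B)\}$$
therefore have codimension at most one in $M_2$. At a general point of this space both $A$ and $B$ are good, which contradicts the linear independence.

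\emph{Step 3: the standard maps.} We may now assume $e_2\ne0$. By Lemma \ref{const}, $e_1\ne0$ or $m=2$. In either case Lemma \ref{const}(a) applies with the factors interchanged, so the $P_{ij}$ do not depend on $\bb$.

Suppose $e_1\ne0$. Then they do not depend on $\ba$ either, and $P_{ij}=\phi(p_i\otimes q_j)$. It follows that $\alpha(A)=\phi(A\otimes I)$ and $\beta(B)=\phi(I\otimes B)$ are unital Jordan homomorphisms with
$$\phi(A\otimes B)=\alpha(A)\beta(B)=\beta(B)\alpha(A).$$
In (\ref{jordan}), the idempotent onto the untransposed summands belongs to the algebra generated by the range. So $\IC^N$ is a direct sum of four subspaces invariant under $\alpha$ and $\beta$. On each of them, $\phi$ is a representation of $M_m\otimes M_n$ composed with partial transposes. Their dimensions are multiples of $N$, so only one is nonzero. Thus $\phi$ is standard.

\emph{Step 4: the companion maps.} Suppose $e_1=0$, so that $m=2$. Put $\tau=\tr A$, $\delta=\det A$ and $a'=\tau-a$. Since the $P_{ij}$ do not depend on $\bb$, we have, with $a_1=a$,
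$$\Psi(B):=(\phi(A\otimes I)-a')\,\phi(A\otimes B)=a(a-a')\sum_jb_jP_{1j}.$$
Thus, over the fraction field of $R_A$, the map $\Psi/(a(a-a'))$ is a Jordan homomorphism that sends $I$ to an idempotent of rank $n$. By (\ref{jordan}), after replacing $B$ by $B^t$ if necessary, $\Psi(B)=UBV^t$ for some $N\times n$ matrices $U,V$ of rank $n$ over this field. From $\Phi\Psi(I)=a\Psi(B)$ we get
\begin{equation}\label{U}
\Phi U=aUB .
\end{equation}

Lemma \ref{const}(b), applied to a good diagonal matrix, gives $\Psi(E_{11})=uv^t$, where the $E_{jk}$ are the matrix units. Rescale $U$ and $V$ so that their first columns are $u$ and $v$. The entries of $\Psi(E_{j1})$ and $\Psi(E_{1j})$ lie in $R_A$ and have degree two. By (F1), the entries of $U$ and $V$ then lie in $R_A$ and have degree one.

Write $U=aU_1+U_0(A)$ with $U_1$ constant and $U_0$ linear, and put $G=[\,U_1\ \ U_0(A)\,]$. As $a^2=\tau a-\delta$, equation (\ref{U}) says that
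$$\Phi G=G\begin{pmatrix}\tau B&-\delta B\\B&0\end{pmatrix}.$$
For good $A$, the range of $G$ contains the range of $\Psi(I)$ for both choices of $a$. These two ranges span $\IC^N$, so $G$ is invertible. After a constant similarity we have
$$G=\begin{pmatrix}I&\eta(A)\\0&\rho(A)\end{pmatrix}$$
with $\eta$ and $\rho$ linear.

The lower right block of $\Phi$ is $-\rho(A)B\eta(A)\rho(A)^{-1}$, and it is polynomial in $A$ for every $B$. The entries of $\rho$ have no common factor, since every hyperplane contains a good matrix. So $\eta\rho^{-1}$ is a polynomial of degree zero. A further constant similarity makes $\eta=0$, and then
$$\Phi=\begin{pmatrix}\tau B&-B\rho'(A)\\\rho(A)B&0\end{pmatrix},\qquad\rho(A)\rho'(A)=\delta I,$$
where $\rho'$ is linear.

In particular $\rho(I)$ is invertible, and a block diagonal similarity makes $\rho(I)=\rho'(I)=I$. Replacing $A$ by $A+I$ in $\rho(A)\rho'(A)=\delta I$ gives $\rho'(A)=\tau I-\rho(A)=\rho(\adj A)$. Hence $\rho(A)^2=\tau\rho(A)-\delta I=\rho(A^2)$. So $\rho$ is a unital Jordan homomorphism, $n$ is even, and $\phi$ has the form (\ref{comp}).
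\end{proof}

We can now prove the main result.

\begin{theorem}\label{main}
Let $\phi:M_{mn}\to M_{mn}$ be complex linear, and assume one of {\rm(H1)--(H3)}. The following are equivalent.

{\rm (a)} $r(\phi(A\otimes B))=r(A\otimes B)$ for all density matrices $A\in M_m$, $B\in M_n$.

{\rm (b)} $r(\phi(A\otimes B))=r(A\otimes B)$ for all $A\in M_m$, $B\in M_n$.

{\rm (c)} $\phi=\omega\psi$, where $|\omega|=1$ and $\psi$ is a standard map or a companion map.

\noindent The same equivalence holds for the spectrum in place of $r$, with $\omega=1$. The map $\psi$ is standard if and only if $\phi(I)$ is diagonalizable.
\end{theorem}

\begin{proof}
Standard maps and companion maps are preservers, so (c) implies (b), and (b) implies (a). Assume (a). By Lemma \ref{radius}, $\phi=\omega\psi$ for a preserver $\psi$ and a unimodular $\omega$.

Under (H1), $\psi(I)$ is diagonalizable with spectrum $\{1\}$, so $\psi(I)=I$. Hence, under (H1) or (H3), Lemma \ref{arith} shows that the index of $\psi$ is not $(0,0)$. Proposition \ref{class} now gives (c) in all three cases.

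A map that preserves the spectrum also preserves $r$, and the state $I/N$ shows that $\omega=1$. The last assertion follows from the value of a companion map at $I$, computed in Section 2.
\end{proof}

Next we consider real linear maps.

\begin{theorem}\label{real}
Let $\phi:M_{mn}\to M_{mn}$ be real linear, and assume one of {\rm(H1)--(H3)}. Then
$$r(\phi(A\otimes B))=r(A\otimes B)\qquad\hbox{for all }A\in M_m,\ B\in M_n$$
if and only if $\phi$ or $\bar\phi$ is a unimodular multiple of a standard map or a companion map. The map $\phi$ preserves the spectrum of all $A\otimes B$ if and only if it is itself a standard map or a companion map.
\end{theorem}

\begin{proof}
Only necessity needs proof. By Lemma \ref{radius}(b), we may assume that $\phi$ satisfies (\ref{char}). Write $\phi(X)=\phi_1(X)+\phi_2(\bar X)$ with $\phi_1,\phi_2$ complex linear. A polynomial identity in $A,\bar A,B,\bar B$ remains valid when $\bar A,\bar B$ are replaced by independent matrices $A',B'$. So, for any $T=\phi_2(A'\otimes B')$ and $s\in\IC$, the map
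$$\psi_s(X)=\phi_1(X)+s(\tr X)T$$
is a preserver. All these maps have the same index as $\phi_1$. For $T=\phi_2(I)$ and $s=1/N$, we have $\psi_s(I)=\phi(I)$. By Lemma \ref{arith}, the common index is not $(0,0)$ under (H1) or (H3). Thus Proposition \ref{class} applies to every $\psi_s$.

Fix $T$. After interchanging the factors if necessary, infinitely many $\psi_s$ have the form (\ref{std}) or (\ref{comp}). Each of these satisfies $\psi_s(I\otimes B)=S(J\otimes\varphi(B))S^{-1}$ for some invertible $S$ and some invertible $J\in M_m$. So for a rank one idempotent $q$, the matrix $\psi_s(I\otimes q)$ has rank at most $m$ for infinitely many $s$, and hence for all $s$.

Fix one of these maps and put $T'=S^{-1}TS$. Then $J\otimes q+sT'$ has rank at most $m$ for all $s$ and $q$. To first order in $s$, this gives
$$(I\otimes(I-q))\,T'\,(I\otimes(I-q))=0 .$$
If $x,y\in\IC^n$ and $y^tx\ne0$, there is a $q$ with $qx=0$ and $y^tq=0$. So every $n\times n$ block $T''$ of $T'$ satisfies $y^tT''x=0$ whenever $y^tx\ne0$. Hence $T=0$. Thus $\phi_2=0$, and $\phi=\phi_1$ has the required form.

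For the spectrum, evaluation at $I$ and $iI$ excludes both the scalar and the conjugation.
\end{proof}

\subsection{Further remarks and open problems}

First, Theorem \ref{main} contains the two bipartite theorems of \cite{FHLS}, which were not used in its proof. The complex linear extension of a map $H_N\to H_N$ satisfies (H1). If a map $\omega\psi$ with $\psi$ as in (\ref{std}) preserves Hermitian matrices, then $\omega=\pm1$ and $S^*S$ is scalar, so $S$ may be taken unitary. Thus the assumption in \cite{FHLS} that all images are Hermitian can be reduced to the diagonalizability of the single matrix $\phi(I)$, with a similarity in place of the unitary similarity. The companion maps show that it cannot be dropped altogether.

Second, (H2) and (H3) place no restriction on $\phi$. For these dimensions, Theorems \ref{main} and \ref{real} solve the problem posed in \cite{FHLS} completely. They cover every system $2\times n$ and a set of pairs $(m,n)$ of density one. Indeed, the pairs for which a prime $\ell$ divides both or neither of $m,n$ have density $1-2(\ell-1)/\ell^2$. These conditions are independent for finitely many primes, and the product of the densities over all primes is zero.

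Third, suppose $n_1=2$ and $n_2\cdots n_k$ is even. Taking $B=A_2\otimes\cdots\otimes A_k$ in (\ref{comp}) gives a singular map that preserves the spectrum of every $A_1\otimes\cdots\otimes A_k$ with $A_j\in M_{n_j}$. So the direct complex analogues of the multipartite theorems of \cite{FHLS} also fail. We have not classified the multipartite preservers.

Finally, one bipartite case is not settled here. In it $m,n\ge3$ have the same prime divisors, for example $m=n$, and $\phi(I)$ is not diagonalizable. By Proposition \ref{class}, a preserver of this kind would have index $(0,0)$. We do not know whether one exists.

\end{document}
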